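\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,geometry,hyperref}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\D{\mathrm d}
\def\Lo{\mathrm L}
\def\Nu{\mathrm N}

\title{A sum rule for the black hole/black string merger\\
and its consequences in ten and eleven dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The double-cone model predicts the exponents with which localized black holes
and non-uniform black strings approach their merger. We show that it also
constrains the amplitudes: a determinant of the critical amplitudes of
temperature and entropy equals the critical temperature times a universal
number. In ten dimensions we bound this determinant analytically between $1.452$
and $1.495$, while published numerical fits give $1.47$. We further derive the
cusp observed in that dimension and the splitting of the free energies near it.
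In eleven dimensions the expected exponent $3$ is absent on the string side,
where the leading exponent is $6$, and the universal number is $-64\pi/105$. As
a consequence, the topology-changing transition of BFSS quantum mechanics is of
second order. The statements about the local geometry are proved. Their transfer
to the full solutions uses matched asymptotic expansions and assumes a
non-degenerate double-cone merger.
\end{abstract}

\newpage\tableofcontents

\section{Introduction and Summary}

Vacuum gravity in $D$ dimensions with one compact direction admits black holes
localized on the circle, as well as non-uniform black strings that branch off at
the Gregory-Laflamme point~\cite{GL}. Kol proposed that the two families meet in
a solution whose singularity is a Ricci-flat cone over
$\mathbb S^2\times\mathbb S^{D-3}$, and he derived critical exponents from the
perturbations of this cone~\cite{Kol1,Kol2}. Asnin, Kol and Smolkin computed its
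spectrum and the phase portrait of its smoothings~\cite{AKS}.

Numerical work has confirmed the exponents for $D=5,6$~\cite{KMA} and for
$D=10$~\cite{AKM,CF}. In the latter case, Ammon, Kalisch and Moeckel~\cite{AKM}
fitted the thermodynamic quantities of localized black holes to
\beq
f(Q)=f_c-Q^{b}\,\big(a_1^f+a_2^f\log Q\big)\,, \label{eq:fit}
\eeq
where $Q$ is the distance between the poles in units of the circle length, and
found $b\approx4$. Cardona and Figueras~\cite{CF} constructed both branches,
observed that they end in a cusp, and anticipated two independent power laws for
$D>10$. Since then the merger has been solved at large $D$~\cite{ES}, and both
branches have been constructed in $D=11$, where the merger is an actual phase
transition of the dual BFSS matrix model~\cite{DS1,DS2}. To our knowledge,
however, the critical amplitudes at finite $D$ have only been treated as fit
parameters.

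In this paper we derive an exact relation between these amplitudes, the sum
rule~\eqref{eq:sumrule}, which holds for all $D\geq5$. With Newton's constant and
the circle length set to one, it states for ten-dimensional localized black holes
that
\beq
a_2^T a_1^S-a_1^T a_2^S=C\,T_c\,,\qquad 1.2044<C<1.2397\,. \label{eq:main10}
\eeq
The data of reference~\cite{AKM} agree with this prediction, which has no
adjustable parameter. We then determine in every dimension how the two branches
meet, see table~\ref{tab:summary}. Eleven dimensions are exceptional, since the
leading exponent of the cone does not occur on the string branch.

\begin{table}[ht]
\centering
\caption{Approach to the merger in the $(T,S)$ plane as the size $\ell$ of the
neck tends to zero. The exponent $s_-$ is given in~\eqref{eq:lin}.}
\label{tab:summary}
\begin{tabular}{cccl}
\hline
$D$ & black holes & black strings & the branches form\\
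\hline\hline
$5,\dots,9$ & $\ell^{(D-2)/2}$ & $\ell^{(D-2)/2}$ & counterclockwise spirals\\
$10$ & $\ell^4\log\ell$ & $\ell^4\log\ell$ & a cusp\\
$11$ & $\ell^3$ & $\ell^6$ & a corner\\
$\geq12$ & $\ell^{s_-}$ & $\ell^{s_-}$ & one curve with a tangent at the merger\\
\hline
\end{tabular}
\end{table}

The neck is described by Ricci-flat metrics due to B\"ohm~\cite{Bohm}, and two
ingredients of our argument have close precedents. First, building
on~\cite{NW}, Huang~\cite{Huang} recently proved that the metric on
$\mathbb R^3\times\mathbb S^7$ overshoots its asymptotic cone. We recover this
from a single identity that gives the sign of the leading amplitude for all
$D\geq10$. Second, the relevant ordinary differential equations are known to be
integrable for $D=11$~\cite{GIM,DW}. We do not claim the closed forms in that
dimension as new, only their consequences for the merger.

Our statements about B\"ohm's metrics are proved. The statements about the full
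black hole solutions are derived by matched asymptotic expansions from two
assumptions, listed in subsection~\ref{sec:matching}, which make Kol's picture
precise. We do not prove these assumptions. No new numerical solutions are
constructed.

Section~\ref{sec:merger} contains the sum rule, its consequences and the
comparison with existing data. Section~\ref{sec:gauge} translates the results to
two-dimensional super Yang-Mills theory (SYM) and to the BFSS model. The proofs
concerning the neck are collected in appendices~\ref{app:tails}
and~\ref{app:bounds}.

\section{Kaluza-Klein black holes near the merger}\label{sec:merger}

We consider static, $SO(D-2)$-symmetric vacuum solutions in Euclidean signature,
with mass $M$, relative tension $n$, temperature $T=1/\beta$ and entropy $S$. We
set $G_D=L=1$, where $L$ is the asymptotic length of the circle, and abbreviate
\beq
q=D-3\,,\qquad m=D-2\,.
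\eeq
The labels $\Lo$ and $\Nu$ refer to the localized and the non-uniform branch.

\subsection{Ansatz for the metric near the neck}\label{sec:neck}

The local geometry is
\beq
\D s^2=\D\rho^2+a^2\,\D\Omega_2^2+b^2\,\D\Omega_q^2\,,\qquad
a=\frac{R\,e^{q\psi}}{\sqrt m}\,,\quad
b=\sqrt{\frac{q-1}{m}}\;R\,e^{-2\psi}\,, \label{eq:metric}
\eeq
where $R$ and $\psi$ depend on $\rho$. Euclidean time is the azimuthal angle of
the $\mathbb S^2$, whose poles are the horizon. The double cone is $R=\rho$,
$\psi=0$. Up to gauge, its perturbations within~\eqref{eq:metric} obey
\beq
\rho^2\psi''+(m+1)\rho\,\psi'+2m\,\psi=0\,,\qquad
\psi\sim\rho^{-s_\pm}\,,\quad s_\pm=\frac{m\pm\sqrt{m(m-8)}}{2}\,.
\label{eq:lin}
\eeq
We call these the spherical modes.

The cone has two smooth, complete resolutions of the form~\eqref{eq:metric}. Each
is unique up to a scale $\ell$ and approaches the cone at
infinity~\cite{Bohm}; see also~\cite{AKS,NW}. On the black hole side, $b$ vanishes
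where $a=a_0>0$, and we take $\ell=\pi a_0$. This is the distance $Q$ between the
poles. On the string side, $a$ vanishes where $b=b_0>0$, and we take $\ell=b_0$,
the radius of the waist. For $R\gg\ell$ we have $R/\rho\to1$ and
\beq
\psi\simeq
\begin{cases}
A\,(\ell/R)^{m/2}\cos\big(\nu\log(R/\ell)+\varphi\big)\,, & D<10\,,\\
(\ell/R)^4\,\big(A\log(R/\ell)+B\big)\,, & D=10\,,\\
A\,(\ell/R)^{s_-}\,, & D>10\,,
\end{cases} \label{eq:tails}
\eeq
with $\nu=|\mathrm{Im}\,s_\pm|$. The constants depend only on $D$ and on the
branch. In the appendices we prove the following.
\begin{enumerate}
\item[(i)] For $D<10$ both amplitudes are non-zero. For $D\geq10$ one has
$A_\Lo>0$, whereas
\beq
A_\Nu>0\quad(D=10)\,,\qquad A_\Nu=0\quad(D=11)\,,\qquad
A_\Nu<0\quad(D\geq12)\,. \label{eq:signs}
\eeq
\item[(ii)] For $D=11$ the leading tails are
\beq
\psi_\Lo\simeq\frac{27}{14\pi^3}\Big(\frac\ell R\Big)^3\,,\qquad
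\psi_\Nu\simeq-\frac{729}{6860}\Big(\frac\ell R\Big)^6\,. \label{eq:tails11}
\eeq
\item[(iii)] For $D=10$ the number $J=B/A+\frac14\log A$ satisfies $J_\Lo>J_\Nu$.
\item[(iv)] For $D=10$ one has $A_\Lo=64\,\Phi_\infty/(7\pi^4)$ with
$0.19042<\log\Phi_\infty<0.20481$.
\end{enumerate}

\subsection{Matching to the full solution}\label{sec:matching}

We make two assumptions.
\begin{enumerate}
\item[(A1)] Both branches converge to one solution $g_c$ with $0<T_c<\infty$. It
has a single singular point, near which it equals the double cone up to positive
powers of $\rho$. Rescaled by $\ell$, the necks converge to the two resolved
cones.
\item[(A2)] The solution $g_c$ is non-degenerate. That is, for each solution
$\psi$ of~\eqref{eq:lin} there is, up to gauge, exactly one linearized solution
$h[\psi]$ on $g_c$ which keeps the symmetries, is smooth at the horizon, has
$\delta L=0$, and contains no singular cone mode other than $\psi$. The
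temperature is allowed to vary.
\end{enumerate}
The first is Kol's proposal. The second is the linear form of the statement that
$g_c$ is reached by tuning one parameter~\cite{AKS}. In (A2) each cone mode is
understood to be dressed with corrections of relatively positive power in $\rho$,
since $g_c$ is not exactly conical.

In the overlap region $\ell\ll\rho\ll1$ the tail of the resolved cone is a
solution $\psi_\ell$ of~\eqref{eq:lin}. Away from the neck the metric is therefore
$g_c+h[\psi_\ell]$, and any thermodynamic quantity obeys
\beq
f-f_c\simeq\delta f[\psi_\ell]\,. \label{eq:match}
\eeq
The linear map $\psi\mapsto\delta f[\psi]$ depends on the global geometry, but it
is \emph{the same for both branches}.

We need to know the size of the corrections to~\eqref{eq:match}. Terms non-linear
in $h$ are of the order of the square of the leading term. The remaining
corrections come from the regular modes $\rho^\gamma$ by which $g_c$ differs from
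the cone. According to equation (2.31) of~\cite{AKS}, $\gamma(\gamma+m)/m$ takes
the values $(l-1)(l+2)$ with $l\geq2$ and $(l+1)(l+2)$ with $l\geq0$, so that
\beq
\gamma(\gamma+m)\geq2m\,. \label{eq:gamma}
\eeq
By~\eqref{eq:lin}, these modes have no $SO(3)$-invariant part other than pure
gauge. They perturb the neck at order $\ell^\gamma$, where $\gamma$ now denotes the
smallest exponent. The resolved cone is $SO(3)$-invariant, so its linear response
has no spherical part either. Hence the coefficient of $\rho^{-s_\pm}$ changes only
at order $\ell^{s_\pm+2\gamma}$, up to logarithms. The non-spherical singular
modes, which fall off at least as $\rho^{-m-\gamma}$, acquire coefficients of order
$\ell^{m+2\gamma}$ or smaller.

All corrections are thus suppressed by a positive power of $\ell$. This includes
the string branch in $D=11$, where $\ell^{3+2\gamma}$ competes with $\ell^6$:
equation~\eqref{eq:gamma} gives $\gamma\geq(\sqrt{153}-9)/2>3/2$.

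\subsection{The sum rule}\label{sec:sumrule}

Let $\delta_1$ and $\delta_2$ denote the variations under $h[\psi_1]$ and
$h[\psi_2]$. We claim that
\beq
\boxed{\;\delta_1T\,\delta_2S-\delta_2T\,\delta_1S
=K_D\,T_c\;\rho^{m+1}\big(\psi_1'\psi_2-\psi_2'\psi_1\big)\;} \label{eq:sumrule}
\eeq
where, with $\Omega_q$ the volume of the unit $q$-sphere,
\beq
K_D=\frac{q(q+2)}{m}\Big(\frac{q-1}{m}\Big)^{q/2}\,\Omega_q\,. \label{eq:K}
\eeq
The right-hand side of~\eqref{eq:sumrule} is independent of $\rho$
by~\eqref{eq:lin}.

To derive this we use the symplectic current of two linearized
solutions~\cite{LW}. It is conserved, and its flux $\omega$ through a closed
hypersurface is gauge invariant. The Euclidean horizon is not a boundary, so the
flux through a small surface around the singular point equals the flux at
infinity. In both regions the metric takes the form
$\D r^2+\sum_ie^{2\phi_i(r)}g_i$ at leading order, with factors $g_i$ of dimension
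$d_i$. For such metrics the Einstein-Hilbert action gives
\beq
\omega=\sum_i\big(\delta_1p_i\,\delta_2\phi_i-\delta_2p_i\,\delta_1\phi_i\big)\,,
\qquad
p_i=\frac{\mathrm{Vol}}{8\pi}\,d_i\Big(\phi_i'-\sum_jd_j\phi_j'\Big)\,,
\label{eq:flux}
\eeq
where $\mathrm{Vol}$ is the volume of the hypersurface.

\paragraph{Flux at infinity.}
We choose the surface on which $\mathbb S^q$ has a fixed large radius $x$. Only
the time circle and the Kaluza-Klein circle then contribute. Their lengths obey
\[
e^{2\phi_t}\simeq\beta^2\big(1-c_t\,x^{1-q}\big)\,,\qquad
e^{2\phi_y}\simeq1+c_y\,x^{1-q}\,,
\]
and the linearized field equation along the sphere gives
$x'^2\simeq1-(c_t-c_y)\,x^{1-q}$. Both $p_t$ and $p_y$ contain the divergent term
$-q\,\mathrm{Vol}/(8\pi x)$. This contribution is the gradient of a function of
$(\phi_t,\phi_y)$ and drops out of $\omega$. The remainder of $p_y$ is finite and
multiplies $\delta\phi_y\to0$. The remainder of $p_t$ tends to
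$\beta\,\Omega_q(qc_t-c_y)/(16\pi)=\beta M$, with the usual mass~\cite{HO}. Hence
\beq
\omega=\delta_1M\,\delta_2\beta-\delta_2M\,\delta_1\beta
=\frac{\delta_1T\,\delta_2S-\delta_2T\,\delta_1S}{T_c}\,. \label{eq:fluxinf}
\eeq
The second step uses the first law $\delta M=T_c\,\delta S$. It holds for $h[\psi]$
in spite of the singularity. Indeed, if we excise $\rho<\epsilon$, then both the
extra boundary term in the Noether charge identity~\cite{IW} and the omitted
variation of the horizon area scale as $\epsilon^{m-s_\pm}$, up to a logarithm.
They vanish in the limit because $\mathrm{Re}\,s_\pm<m$.

\paragraph{Flux at the singular point.}
Here we choose a surface of fixed $R$, so that $\delta\log a=q\,\delta\psi$ and
$\delta\log b=-2\,\delta\psi$. By~\eqref{eq:flux} the momentum conjugate to $\psi$
is
\beq
q\,p_a-2\,p_b=\frac{\mathrm{Vol}}{4\pi}\,q(q+2)\,\psi'=K_D\,R^{m+1}\psi'\,.
\eeq
Thus $\omega=K_D\,\rho^{m+1}(\psi_1'\psi_2-\psi_2'\psi_1)$ on the exact cone. To
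pass to $g_c$ it suffices, by antisymmetry, to consider the basis $\rho^{-s_\pm}$,
or $\rho^{-4}$ and $\rho^{-4}\log\rho$ if $D=10$. Since $s_++s_-=m$, every
correction to the flux carries a positive power of $\rho$ and disappears as
$\rho\to0$. Comparison with~\eqref{eq:fluxinf} gives~\eqref{eq:sumrule}.

In particular, the map $\psi\mapsto(\delta T,\delta S)$ is \emph{invertible}. The
phase diagram near the merger is therefore a faithful linear image of the plane
of spherical modes.

\subsection{Thermodynamics and critical behavior}

\paragraph{Ten dimensions.}
Let $f_0=\delta f[\rho^{-4}]$ and $f_1=\delta f[\rho^{-4}\log\rho]$. The sum rule
reads
\beq
T_1S_0-T_0S_1=K_{10}\,T_c\,,\qquad K_{10}=\frac{567\sqrt3\,\pi^4}{1024}\,.
\label{eq:det10}
\eeq
Equations~\eqref{eq:tails} and~\eqref{eq:match} reproduce~\eqref{eq:fit} with
exponent $4$ and
\beq
a_2^f=A\,f_0\,,\qquad a_1^f=-A\,f_1-B\,f_0\,.
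\eeq
Writing $[f,g]=a_2^fa_1^g-a_1^fa_2^g$, we obtain $[T,S]=K_{10}A^2\,T_c$ on either
branch. For localized black holes, statement (iv) now gives~\eqref{eq:main10} with
\beq
C=K_{10}A_\Lo^2=\frac{324\sqrt3}{7\pi^4}\,\Phi_\infty^2\,.
\eeq
With $T_c=1.205853$ from~\cite{AKM}, the prediction is
\beq
1.452<[T,S]<1.495\,. \label{eq:prediction}
\eeq

The fits of~\cite{AKM} determine this number in three ways. The first law and
Smarr's relation $8TS=(7-n)M$ imply $[M,n]=(7-n_c)[T,S]$. For the SYM temperature
and entropy, subsection~\ref{sec:SYM} gives $[\mathcal T,\mathcal S]=128\pi^4[T,S]$.
Some care is needed because the fitted exponents $b_f$ differ slightly from $4$
and from each other, which shifts the $a_i^f$. The bracket of the fitted curves
themselves is their Wronskian. With $\Delta f=f-f_c$ and
$w_f=a_1^f+a_2^f\log Q$, it reads
\beq
Q^{-7}\big(\Delta g\,\partial_Q\Delta f-\Delta f\,\partial_Q\Delta g\big)
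=Q^{b_f+b_g-8}\Big([f,g]+(b_f-b_g)\,w_fw_g\Big)\,. \label{eq:wronskifit}
\eeq
Table~\ref{tab:check} shows both the raw brackets and~\eqref{eq:wronskifit}. One
raw value lies $2.6\%$ below the interval~\eqref{eq:prediction}. Once the fitted
exponents are taken into account, all three values agree with each other and lie
inside it.

\begin{table}[ht]
\centering
\caption{The determinant $[T,S]$ from tables 1 and 2 of~\cite{AKM}. The last column
is evaluated inside the fit window $0.007\lesssim Q\lesssim0.02$. Its errors
reflect only the rounding of the published parameters. All rows derive from the
same set of numerical solutions.}
\label{tab:check}
\begin{tabular}{lccc}
\hline
quantity & fitted exponents & raw & \eqref{eq:wronskifit} at $Q=0.015$\\
\hline\hline
$[T,S]$ & $4.0006,\ 4.0009$ & $1.415$ & $1.463(19)$\\
$[M,n]/(7-n_c)$ & $4.0009,\ 3.9999$ & $1.463$ & $1.471(2)$\\
$[\mathcal T,\mathcal S]/(128\pi^4)$ & $4.0008,\ 4.0008$ & $1.485$ & $1.475(25)$\\
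\hline
\end{tabular}
\end{table}

We next compare the two branches. By~\eqref{eq:det10} the vector $(T_0,S_0)$ is
non-zero, so the logarithm is present on both. By (i), the coefficients $a_2^f$ of
the two branches differ by the same \emph{positive} factor $A_\Nu/A_\Lo$ for every
$f$. Both branches therefore arrive along the same ray, which is the cusp seen
in~\cite{CF}.

To resolve the cusp we set $\alpha=A\ell^4$, so that
\beq
T-T_c\simeq\alpha\Big(T_1+T_0\big(J-\tfrac14\log\alpha\big)\Big)\,,\qquad
S-S_c\simeq\frac{S_0}{T_0}(T-T_c)-\frac{K_{10}T_c}{T_0}\,\alpha\,.
\label{eq:cusp}
\eeq
Here we used~\eqref{eq:det10} and $T_0\neq0$, which holds since
$a_2^T\approx10.9$~\cite{AKM}. The branches differ only through $J$. Let
$\lambda=-\log|T-T_c|$. The first equation gives
$\alpha\simeq4(T-T_c)/(T_0\lambda)$ and, at equal temperature,
$\alpha_\Lo-\alpha_\Nu\simeq-4(J_\Lo-J_\Nu)\,\alpha/\lambda$. We insert this into
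the second equation and integrate $\D F=-S\,\D T$ to find
\beq
F_\Lo-F_\Nu\simeq-\frac{8K_{10}T_c}{T_0^2}\,(J_\Lo-J_\Nu)\,
\frac{(T-T_c)^2}{\log^2|T-T_c|}\,. \label{eq:split}
\eeq
By (iii), the black holes have the lower free energy near the cusp. The relative
corrections to~\eqref{eq:split} vanish only logarithmically, so~\eqref{eq:cusp} is
the better form for comparison with data.

\paragraph{Eleven dimensions.}
Now $s_-=3$ and $s_+=6$. By (ii), the string does not excite the slower mode, and
hence
\beq
f-f_c\simeq f_\Lo\,\ell^3\quad\text{(black holes)}\,,\qquad
f-f_c\simeq f_\Nu\,\ell^6\quad\text{(black strings)}\,. \label{eq:scaling11}
\eeq
We insert the two tails~\eqref{eq:tails11} into the sum rule, with
$K_{11}=80\cdot7^4\,\Omega_8/9^5$ and $\Omega_8=32\pi^4/105$. The result connects
the two branches:
\beq
T_\Lo S_\Nu-T_\Nu S_\Lo
=-3\cdot\frac{27}{14\pi^3}\cdot\frac{729}{6860}\,K_{11}T_c
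=-\frac{64\pi}{105}\,T_c\,. \label{eq:main11}
\eeq
As this is non-zero, the exponents in~\eqref{eq:scaling11} are attained for the
pair $(T,S)$, and the branches have different tangent lines at the merger.

\paragraph{Other dimensions.}
For $D\geq12$ both branches are displaced by $A\,\ell^{s_-}$ times the same non-zero
vector $(\delta T,\delta S)[\rho^{-s_-}]$. By~\eqref{eq:signs} they arrive from
opposite directions. The behavior found at large $D$ in~\cite{ES} thus persists
down to $D=12$ and no further. For $D<10$ we write
$f-f_c\simeq k_f\,\ell^{m/2}\cos(\nu\log\ell+\varphi_f)$. The sum rule with
$\psi_1=\psi_\ell$ and $\psi_2=\ell\,\partial_\ell\psi_\ell$ becomes
\beq
k_Tk_S\sin(\varphi_S-\varphi_T)=K_D\,\nu A^2\,T_c>0\,.
\eeq
Both branches are therefore non-degenerate spirals, which wind counterclockwise in
the $(T,S)$ plane as $\ell\to0$.

\section{Thermal states of the dual gauge theories}\label{sec:gauge}

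\subsection{Thermodynamic quantities of two-dimensional SYM}\label{sec:SYM}

The solutions with $D=10$ describe strongly coupled $\mathcal N=(8,8)$ SYM on a
circle at large $N$. Its normalized temperature and entropy are~\cite{DSW,AKM}
\beq
\mathcal T=4\sqrt2\,\pi\,S^{1/2}T^{3/2}\,,\qquad
\mathcal S=16\sqrt2\,\pi^3\,S^{1/2}T^{-1/2}\,.
\eeq
Differentiation gives
$\D\mathcal T\wedge\D\mathcal S=128\pi^4\,\D T\wedge\D S$, and therefore
\beq
[\mathcal T,\mathcal S]=128\pi^4\,C\,T_c\,.
\eeq
The cusp carries over. Since $a_2^{\mathcal T}\neq0$~\cite{AKM}, so
does~\eqref{eq:split}, with $K_{10}T_c$ multiplied by $128\pi^4$ and the other
quantities replaced by their SYM counterparts. Near their common endpoint, the
spatially deconfined phase thus has a lower free energy than the non-uniform
phase, by an amount proportional to
$(\mathcal T-\mathcal T_c)^2/\log^2|\mathcal T-\mathcal T_c|$. Both are subdominant
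to the uniform phase there~\cite{AKM}.

\subsection{Lessons for BFSS quantum mechanics}

Dias and Santos mapped the solutions with $D=11$ to states of the BFSS model. They
found that the localized and non-uniform phases exchange dominance in the
microcanonical ensemble at the merger itself~\cite{DS1}. By equations (12) and (15)
of that reference, the BFSS temperature and entropy are, up to constant factors,
\beq
\hat T\propto T\,X^{2/9}\,,\qquad\hat S\propto S/X\,,\qquad X=9TS-7M\,.
\eeq
The first law gives $\D\log X=\theta\,(9\,\D\log T+2\,\D\log S)$ with $\theta=TS/X$.
It follows that
\beq
\D\log\hat T\wedge\D\log\hat S
=\big((1+2\theta)(1-2\theta)+4\theta^2\big)\,\D\log T\wedge\D\log S
=\D\log T\wedge\D\log S\,.
\eeq
In the notation of~\eqref{eq:scaling11}, equation~\eqref{eq:main11} becomes
\beq
\frac{\hat T_\Lo\hat S_\Nu-\hat T_\Nu\hat S_\Lo}{\hat T_c\,\hat S_c}
=-\frac{64\pi}{105\,S_c}\,. \label{eq:bfss}
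\eeq
Entropy and temperature are continuous at the transition, but by~\eqref{eq:bfss}
the two one-sided values of the heat capacity $\hat T\,\D\hat S/\D\hat T$ differ.
In the classical gravity limit the transition is therefore of second order. Had
the exponent $3$ been present on both sides, the two values would have agreed. The
exponent $6$ and the number $64\pi/105$ can be tested by following the solutions
of~\cite{DS1,DS2} towards the merger.

\appendix

\section{Tails of the resolved cones}\label{app:tails}

We reduce the field equations to a planar system, as in~\cite{Bohm,AKS,NW}, using
variables in which the vector field factorizes. We then prove statements (i), (ii)
and (iii) of subsection~\ref{sec:neck}.

\subsection{Overall scheme}

Let $H=R'/R$ and $\Sigma=2/a^2+q(q-1)/b^2$. The metric~\eqref{eq:metric} is
Ricci-flat if
\beq
\Big(\frac{a'}a\Big)'+(m+1)H\frac{a'}a=\frac1{a^2}\,,\qquad
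\Big(\frac{b'}b\Big)'+(m+1)H\frac{b'}b=\frac{q-1}{b^2}\,, \label{eq:ab}
\eeq
together with the constraint $(m+1)(mH^2-2q\,\psi'^2)=\Sigma$. The constraint shows
that $H$ never vanishes. We denote derivatives with respect to $t=\log R$ by a dot
and define
\beq
V=-\dot\psi\,,\qquad Y=\frac{E-1}{2+qE}\,,\qquad
E=\frac{(q-1)\,a^2}{b^2}=e^{2(m+1)\psi}\,.
\eeq
Then $-1/2<Y<1/q$, and $Y=2\psi+O(\psi^2)$. The weighted sum of the
equations~\eqref{eq:ab} gives $H'+(m+1)H^2=H^2(m-2qV^2)$. Their difference gives
$\psi''+(m+1)H\psi'=-YH^2(m-2qV^2)$. With $\psi'=-HV$ we arrive at
\beq
\dot Y=-2V(1+2Y)(1-qY)\,,\qquad\dot V=-(m-2qV^2)(V-Y)\,. \label{eq:system}
\eeq
As $t\to-\infty$, the black hole orbit tends to $Y=V=1/q$ and the string orbit to
$Y=V=-1/2$. By B\"ohm's theorem, both tend to the origin as $t\to\infty$.

The origin is a sink with eigenvalues $-s_\pm$, and variation of constants
gives~\eqref{eq:tails}. For $D\leq10$ the eigenvalues have equal real parts and
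hence no resonances. Poincar\'e's theorem then linearizes the flow analytically, so
a solution is determined by its tail. In particular, $A\neq0$ for $D<10$.

\subsection{Signs of the amplitudes}

Let $D\geq10$. The numbers $\sigma_\pm=s_\pm/2$ satisfy
\beq
m(\sigma-1)=2\sigma^2\,,\qquad 1<\sigma_-\leq2\leq\sigma_+\,. \label{eq:sigma}
\eeq

\paragraph{Black holes.}
Take $\sigma=\sigma_-$ and $z=\sigma Y-V$. Evaluating $\dot z$ on the line $z=0$ with
the help of~\eqref{eq:sigma}, we find
\beq
\dot z=-\tilde\Lambda\,z+2\sigma^2Y^2\big(q-2+q(3-\sigma)Y\big)\,, \label{eq:z}
\eeq
where $\tilde\Lambda(Y,V)$ is a polynomial with $\tilde\Lambda(0,0)=s_+$. Initially
$Y$ and $z$ are positive. While $Y>0$, the source in~\eqref{eq:z} is positive and
$z$ cannot reach zero. While both are positive, we have $\dot Y\geq-s_-Y$, because
$0<(1+2Y)(1-qY)\leq1$. Hence both stay positive and $e^{s_-t}Y$ is non-decreasing.
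This proves $A_\Lo>0$ for $D>10$.

For $D=10$, the function $\tilde\Lambda-4$ is integrable at late times,
so~\eqref{eq:z} bounds $e^{4t}z$ below by a positive constant. Since
$z=4\psi+\dot\psi+O(\psi^2)$, the limit of $e^{4t}z$ is $A_\Lo\ell^4$. Thus
$A_\Lo>0$ in this case too.

\paragraph{Black strings.}
For $\sigma=\sigma_\pm$ we define
\beq
G=\sigma Y-U\,V\,,\qquad U=1-2(\sigma-1)Y\,.
\eeq
The hyperbola $G=0$ joins the starting point of the orbit to the origin. On it we
have $\sigma+2(\sigma-1)V=\sigma/U$ and $V-Y=(\sigma-1)Y(1+2Y)/U$.
Using~\eqref{eq:sigma}, we obtain there
\begin{align}
\dot G&=\big(\sigma+2(\sigma-1)V\big)\dot Y-U\,\dot V\nonumber\\
&=\frac{2\sigma^2Y(1+2Y)}{U^2}\Big(U^2-q(\sigma-1)Y^2-1+qY\Big)=\kappa\,P(Y)\,,
\end{align}
with
\beq
P=\frac{2\sigma^2Y^2(1+2Y)\big(1-(\sigma-1)Y\big)}{U^2}\,,\qquad
\kappa_\pm=q-4(\sigma_\pm-1)=3\mp\sqrt{m(m-8)}\,.
\eeq
The constant $\kappa_-$ is always positive. The constant $\kappa_+$ is positive for
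$D=10$, zero for $D=11$ and negative for $D\geq12$.

Off the hyperbola we thus have $\dot G=-\Lambda G+\kappa P$, where $\Lambda(Y,V)$ is
smooth for $U>0$. On $G=0$ it equals $U^{-1}\partial_V\dot G$. This gives
$\Lambda_\pm=s_\mp$ at the origin and $\Lambda=m-q/2>0$ at the starting point. The
homogeneous solution is therefore unbounded as $t\to-\infty$ and must be absent. As
long as $U$ has remained positive,
\beq
G(t)=\kappa\int_{-\infty}^tP\big(Y(t')\big)\,
\exp\Big(-\int_{t'}^t\Lambda\Big)\,\D t'\,. \label{eq:duhamel}
\eeq

We claim that $U>0$ and $P\geq0$ along the whole orbit. For $D=10$ this follows from
$\sigma=2$ and $Y<1/7$. For $D\geq11$ it holds while $Y\leq0$. At a first zero of
$Y$, equation~\eqref{eq:duhamel} would give $G_+\leq0<G_-$, although $G_+=G_-=-V$
there. Hence $Y$ stays negative, and the claim follows.

At late times $\Lambda_+-s_-$ decays exponentially and $P=O(Y^2)$.
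By~\eqref{eq:duhamel}, $e^{s_-t}G_+$ converges to $\kappa_+$ times a finite positive
number. On the other hand, $G_+=s_+\psi+\dot\psi$ up to quadratic terms. The same
limit therefore equals $A_\Nu\ell^4$ for $D=10$ and $(s_+-s_-)A_\Nu\ell^{s_-}$ for
$D>10$. So $A_\Nu$ has the sign of $\kappa_+$, which proves~\eqref{eq:signs}.

\subsection{Amplitudes in eleven dimensions}

For $q=8$ and $G=G_+=3Y-(1-4Y)V$, the system~\eqref{eq:system} gives
\beq
\dot G=-(3+4V)(1-4V-4Y)\,G\,.
\eeq
The logarithmic derivatives of $a$, $3+4V$ and $1+2Y$ are $1-8V$, $-4(3-4V)(V-Y)$
and $-4V(1-8Y)$, respectively. Adding these up shows that
\beq
\frac{a^3\,G}{(3+4V)(1+2Y)}
\eeq
is constant, in line with the integrability found in~\cite{GIM,DW}. On the black
hole orbit it equals $a_0^3/14$ at the start. At infinity $a\simeq R/3$ and
$G\simeq3\psi$, so it equals $A_\Lo\ell^3/27$. With $\ell=\pi a_0$ we obtain the
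first half of~\eqref{eq:tails11}.

On the string orbit $G=0$ by~\eqref{eq:duhamel}. Then $\dot b/b=1+2V=(1+2Y)/(1-4Y)$,
and the logarithmic derivative of $E-1=10Y/(1-8Y)$ is $-6$ times this. Since $E=0$
at $b=b_0$, we find
\beq
e^{20\psi}=1-\frac{b_0^6}{b^6}\,.
\eeq
With $b^2\simeq7R^2/9$ this is the second half of~\eqref{eq:tails11}.

\subsection{Ordering of the branches in ten dimensions}

Set $\ell=1$, $z=2Y-V$ and $\eta=Y/z$. Since $A>0$ on both orbits,
equation~\eqref{eq:tails} gives $z\simeq Ae^{-4t}$ and $\eta=2(t+B/A)+o(1)$. Hence
\beq
2J=\lim_{Y\to0^+}\Big(\eta-\tfrac12\log\eta+\tfrac12\log Y\Big)\,. \label{eq:J}
\eeq
On the axis $V=0$ we have $\dot V=8Y$. The black hole orbit, which has $Y>0$,
therefore keeps $V>0$ and is a graph over $0<Y<1/7$. The string orbit starts with
$V<0$ and ends with $V>0$. After its last crossing of $V=0$, the variable $Y$
decreases monotonically to zero. At that crossing the string orbit lies below the
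graph, and it remains below because orbits do not intersect.

At equal small $Y$ the string orbit thus has the smaller $\eta$, and~\eqref{eq:J}
gives $J_\Nu\leq J_\Lo$. In the case of equality, a shift of $t$ would make the two
tails agree. The orbits would then coincide, which they do not. This proves (iii).

\section{Bounds on the ten-dimensional amplitude}\label{app:bounds}

We express $A_\Lo$ as an integral along the black hole orbit and enclose that orbit
between two explicit curves.

\subsection{An integral formula}

Let $y=7Y$, $v=7V$ and $\Delta=(7+2y)(1-y)$. By appendix~\ref{app:tails} we have
$0<v<2y$, and $y$ decreases from $1$ to $0$. The equations become
\beq
\frac{\D v}{\D y}=\frac{(28-v^2)(v-y)}{v\,\Delta}\,,\qquad
\frac{\D\log a}{\D y}=-\frac{7(1-v)}{2v\,\Delta}\,. \label{eq:vy}
\eeq
The function $\Phi=(a/a_0)^4(2y-v)$ equals $1$ at $y=1$ and tends to
$\Phi_\infty=7\pi^4A_\Lo/64$ as $y\to0$. With $\xi=v/(2y-v)$,
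equation~\eqref{eq:vy} gives
\beq
-\Delta\,\frac{\D\log\Phi}{\D y}=(5+y)(\xi-1)-4(1-y)+(v-y)\,.
\eeq
The last term integrates exactly, since $(v-y)\,\D y/\Delta=v\,\D v/(28-v^2)$. We
obtain
\beq
\log\Phi_\infty=-2\log\frac97+\frac12\log\frac{28}{27}
+\int_0^1(\xi-1)\,W(y)\,\D y\,,\qquad W=\frac{2}{3(1-y)}+\frac1{3(7+2y)}\,.
\label{eq:quadrature}
\eeq

\subsection{Barriers}

As a function of $u=-\log y$, the positive quantity $\xi$ obeys
\beq
\Delta\,\xi'=7\big(1+\xi^{-1}\big)-5y\,\xi(\xi+1)-y^2\xi(\xi+3)\,,\qquad\xi(0)=1\,.
\label{eq:xi}
\eeq
The right-hand side decreases with $\xi$. The excess of $\xi$ over a positive
supersolution thus decreases wherever it is positive. If it vanishes at $u=0$, it is
never positive. The same argument applies to subsolutions. For a trial function, the
left-hand side minus the right-hand side of~\eqref{eq:xi}, multiplied by
$\xi e^{2u}$, is
\beq
\mathcal R=7e^{2u}(\xi\xi'-\xi-1)+5e^u(\xi^3+\xi^2-\xi\xi')
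+(\xi^3+3\xi^2-2\xi\xi')\,. \label{eq:residual}
\eeq
We insert $\xi=1+u/2+cu^2$. The three brackets become
\begin{align*}
&-\tfrac32+(2c-\tfrac14)u+\tfrac c2u^2+2c^2u^3\,,\\
&\tfrac32+(\tfrac94-2c)u+(1+\tfrac72c)u^2+(\tfrac18+4c-2c^2)u^3
+(\tfrac34c+4c^2)u^4+\tfrac32c^2u^5+c^3u^6\,,\\
&3+(4-4c)u+(\tfrac32+6c)u^2+(\tfrac18+6c-4c^2)u^3
+(\tfrac34c+6c^2)u^4+\tfrac32c^2u^5+c^3u^6\,.
\end{align*}
Let $r_j$ be the $j$-th derivative of $\mathcal R$ at $u=0$. Leibniz' rule gives
$r_0=r_1=0$ and the following rational numbers, shown rounded:
\begin{center}\small
\begin{tabular}{c|cccccccccc}
\hline
$j$&2&3&4&5&6&7&8&9&10&11\\
\hline\hline
$c=7/100$&$0.30$&$1.62$&$4.85$&$9.93$&$16.0$&$33$&$131$&$617$&$2556$&$9235$\\
$c=1/16$&$-0.375$&$-1.69$&$-6.5$&$-23.5$&$-73.5$&$-192$&$-415$&$-683$&$-522$&$1937$\\
\hline
\end{tabular}
\end{center}
For both values of $c$, all $r_j$ with $j\geq12$ are positive. Indeed, the last two
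brackets have positive coefficients, and the first term of~\eqref{eq:residual}
contributes
\[
7\cdot2^j\Big(-\tfrac32+(c-\tfrac18)\,j+\tfrac c8\,j(j-1)
+\tfrac{c^2}4\,j(j-1)(j-2)\Big)\,,
\]
which is positive at $j=12$ and increases from there.

For $c=7/100$ we conclude that $\mathcal R\geq0$ for all $u\geq0$. For $c=1/16$ the
signs show that $\mathcal R/u^{11}$ is increasing. Since
$\mathcal R(4)=-7e^8+380e^4+104\approx-15.4$, we have $\mathcal R<0$ on $(0,4]$. At
$u=4$ this trial function joins $\xi=u$ with equal value and slope. For $\xi=u$,
\[
e^{-2u}\,\mathcal R=-7+5e^{-u}(u^3+u^2-u)+e^{-2u}(u^3+3u^2-2u)
\]
decreases for $u\geq4$ and so stays negative. Altogether,
\beq
1+\frac u2+\frac{u^2-\max(u-4,0)^2}{16}\;\leq\;\xi\;\leq\;
1+\frac u2+\frac{7u^2}{100}\,. \label{eq:barriers}
\eeq

\subsection{Obtaining the bounds}

The moments of the weight in~\eqref{eq:quadrature} are
\beq
\mu_k=\int_0^1u^k\,W\,\D y
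=k!\,\Big(\frac23\,\zeta(k+1)+\frac1{21}\sum_{i\geq0}\frac{(-2/7)^i}{(i+1)^{k+1}}\Big)\,,
\eeq
so that $\mu_1=1.141213$ and $\mu_2=1.694837$, each to within $10^{-6}$. The two
constants in~\eqref{eq:quadrature} and $\mu_1/2$ add up to $0.086162$. For $u\geq4$
we have $W<0.7268$, so the term with the maximum in~\eqref{eq:barriers} lowers the
integral by less than $0.7268\,e^{-4}/8<0.001665$. Therefore
\beq
0.19042<0.086162+\frac{\mu_2}{16}-0.001665-10^{-6}<\log\Phi_\infty
<0.086163+\frac{7\mu_2}{100}<0.20481\,.
\eeq
This proves statement (iv), and with it the bounds on $C$ in~\eqref{eq:main10}.

\end{document}
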